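\documentclass{amsart}

\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P^{2}}
\newcommand{\CPb}{\overline{\mathbb{C}P}{}^{2}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\bs}{\mathbin{\natural}}

\begin{document}

\title[Special Generic Maps and Smooth Structures on $4$-Manifolds]{Special Generic Maps and Uniqueness of Smooth Structures on $4$-Manifolds}
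\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A smooth map is special generic if it has no singularities other than definite folds. Saeki conjectured that a topological $4$-manifold has at most one smooth structure that admits a proper special generic map into $\R^{3}$. \par
We prove the conjecture for all closed manifolds and disprove it in general. Two closed $4$-manifolds with special generic maps into $\R^{3}$ are diffeomorphic as soon as they are homotopy equivalent, whatever their fundamental group. On the other hand, we construct two simply connected open $4$-manifolds with proper special generic maps into $\R^{3}$ that are homeomorphic but not diffeomorphic.
\end{abstract}

\maketitle

\section{Introduction}

A smooth map from a $4$-manifold to $\R^{3}$ is called \emph{special generic} if near each of its singular points it has the form
$$
(x_{1},x_{2},x_{3},x_{4})\mapsto(x_{1},x_{2},x_{3}^{2}+x_{4}^{2})
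$$
in suitable charts. Maps with only such singularities were introduced by Burlet and de Rham \cite{BdR}.

The existence of a special generic map depends on the smooth structure. Saeki \cite{S2} found pairs of homeomorphic closed $4$-manifolds exactly one of which admits a special generic map into $\R^{3}$. In \cite{S3} he showed that among the smooth manifolds homeomorphic to $\R^{4}$ only the standard one admits a proper such map, and he was led to the following conjecture (see also the survey \cite{S4}).

\begin{conjecture}[Saeki]\label{conj}
Up to diffeomorphism, a topological $4$-manifold has at most one smooth structure that admits a proper special generic map into $\R^{3}$.
\end{conjecture}

The evidence comes from classification theorems. Closed $4$-manifolds with special generic maps into $\R^{3}$ were classified by Saeki \cite{S1} when they are simply connected, and by Saeki and Sakuma \cite{SS} when their fundamental group is free. In \cite{S3}, Saeki treats simply connected open manifolds that satisfy certain finiteness conditions, and manifolds homeomorphic to the product of a closed orientable $3$-manifold with $\R$. Spun orientable $3$-manifolds are further examples of manifolds with special generic maps into $\R^{3}$. Their homotopy types were studied by Suciu \cite{Su}, and Pao \cite{P} showed that the spin of the lens space $L(p,q)$ does not depend on $q$.

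Our main result is that Conjecture \ref{conj} holds in a stronger form for closed manifolds, and that it is false as stated.

\begin{theorem}\label{main}
\begin{enumerate}[$(i)$]
\item Let $M$ and $M'$ be closed connected smooth $4$-manifolds that admit special generic maps into $\R^{3}$. If $M$ and $M'$ are homotopy equivalent, then they are diffeomorphic.
\item There are two simply connected open smooth $4$-manifolds that admit proper special generic maps into $\R^{3}$ and are homeomorphic but not diffeomorphic.
\end{enumerate}
\end{theorem}

In part $(i)$ the manifolds need not be orientable. Stein factorization presents $M$ as the boundary of a disc bundle over a compact $3$-manifold $W$. The manifold $W$ is far from being determined by $M$. We show that the ambiguity disappears in the $5$-dimensional disc bundle, by combining Johannson's theory of homotopy equivalences of $3$-manifolds with Forester's theorem on deformations of trees. This gives a complete set of invariants (see Proposition \ref{classification}).

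The manifolds in part $(ii)$ are explicit infinite connected sums with two distinguished ends. Topologically, one of these ends absorbs the $E_{8}$-manifold, while the other absorbs a Kirby--Siebenmann invariant but no signature. Together they allow a homeomorphism to change the signature of the compact part by $8$, which Rokhlin's theorem forbids for a diffeomorphism. The use of Rokhlin's theorem to detect exotic open $4$-manifolds goes back to Freedman \cite{Fr}, and the absorption is an instance of the Eilenberg--Mazur swindle.

The paper is organized as follows. Section \ref{prelim} collects the known results that we use. Section \ref{thick} classifies the $5$-dimensional thickenings of compact $3$-manifolds. Theorem \ref{main} is proved in Section \ref{proof}, and Section \ref{appl} records some consequences. The proof of part $(ii)$ does not depend on Section \ref{thick}.

\subsection*{Notation}
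We write $\cong$ for diffeomorphism or isomorphism, and $\approx$ for orientation preserving homeomorphism. Connected sum and boundary connected sum are denoted by $\cs$ and $\bs$, and $kA$ is the connected sum of $k$ copies of $A$. If $N$ is a $3$-manifold, then $N^{\circ}$ is $N$ with an open ball removed from its interior. Homology has integer coefficients, and cohomology has coefficients in $\Z/2$. Corners are always smoothed.

\section{Preliminaries}\label{prelim}

\subsection{Stein factorization}

The \emph{Stein factorization} of a map is the space of connected components of its fibres. For a real vector bundle $\xi$, let $D(\xi)$ be its disc bundle. The following is due to Saeki \cite[\S 2]{S1}, \cite{S3}.

\begin{proposition}\label{stein}
\begin{enumerate}[$(i)$]
\item Let $M$ be a closed connected $4$-manifold with a special generic map into $\R^{3}$. Then the Stein factorization is a compact connected orientable $3$-manifold $W$ with $\partial W\neq\emptyset$, and $M\cong\partial D(\xi)$ for a vector bundle $\xi$ of rank $2$ over $W$.
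\item Let $W$ be a $3$-manifold with boundary that has a proper immersion into $\R^{3}$, and let $\xi$ be a vector bundle of rank $2$ over $W$. Then $\partial D(\xi)$ admits a proper special generic map into $\R^{3}$.
\end{enumerate}
\end{proposition}

For $(ii)$, choose a smooth function $\rho\geq0$ on $W$ that vanishes exactly on $\partial W$ and has no critical points there. Then $\partial D(\xi)\cong\{(x,v)\in\xi;\ |v|^{2}=\rho(x)\}$. The projection of this hypersurface to $W$, followed by the immersion, is the required map.

\subsection{Three-manifolds}\label{three}

We call a compact connected orientable $3$-manifold $W$ \emph{elementary} if one of the following holds:
\begin{itemize}
\item $W=N^{\circ}$ for a closed irreducible manifold $N$ other than $S^{3}$;
\item $W$ is irreducible, is not a ball, and has non-empty incompressible boundary.
\end{itemize}
In both cases $G=\pi_{1}W$ is freely indecomposable and is neither trivial nor infinite cyclic (see \cite{H,AFW}; here and below we use Perelman's geometrization theorem). Moreover,
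\begin{equation}\label{lowdegree}
H^{j}(G)\cong H^{j}(W)\qquad\text{for } j\leq2.
\end{equation}
Indeed, $\pi_{2}N=0$ in the first case, and $W$ is aspherical in the second.

\begin{lemma}\label{pieces}
Every compact connected orientable $3$-manifold with non-empty boundary is obtained by attaching $1$-handles to a disjoint union of balls, copies of $S^{2}\times[0,1]$, and elementary manifolds.
\end{lemma}

\begin{proof}
If $\partial A\neq\emptyset$, then $A\cs B\cong A\bs B^{\circ}$, where the sum is taken along the new boundary sphere. In particular, $A^{\circ}\cong A\bs(S^{2}\times[0,1])$. The manifold $(S^{1}\times S^{2})^{\circ}$ is $S^{2}\times[0,1]$ with a $1$-handle attached. Hence the prime decomposition reduces the claim to irreducible manifolds with boundary, and these are cut along compressing discs.
\end{proof}

\begin{theorem}[{see \cite[\S 1.7 and \S 2.1]{AFW}}]\label{closedrigid}
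Let $N$ and $N'$ be closed orientable irreducible $3$-manifolds, and let $\alpha\colon\pi_{1}N\to\pi_{1}N'$ be an isomorphism.
\begin{enumerate}[$(i)$]
\item If $\pi_{1}N$ is infinite, then $\alpha$ is induced by a diffeomorphism.
\item If $\pi_{1}N$ is finite cyclic, then $N$ is a lens space. If it is finite and not cyclic, then $N\cong N'$.
\item If $\pi_{1}N$ is finite and $\dim H^{1}(N)\geq2$, then $\pi_{1}N$ is the product of a generalized quaternion group $Q_{8m}$ and a cyclic group of coprime order.
\end{enumerate}
\end{theorem}

An elementary manifold $W$ of the second kind has a \emph{characteristic submanifold} $\Sigma$, whose frontier consists of incompressible annuli and tori. Each component of $\Sigma$ is either an interval bundle that meets $\partial W$ in the bundle of end points, or a Seifert manifold that meets $\partial W$ in a union of fibres.

\begin{theorem}[{Johannson \cite[Theorem 24.2]{J}; see also \cite[\S 2.11]{CM}}]\label{johannson}
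Every homotopy equivalence $W\to W'$ between two such manifolds is homotopic to a map $f$ with $f^{-1}(\Sigma')=\Sigma$ that restricts to a homotopy equivalence $\Sigma\to\Sigma'$ and to a homeomorphism $\overline{W\setminus\Sigma}\to\overline{W'\setminus\Sigma'}$.
\end{theorem}

\subsection{Deformations of trees}

Let $G$ be a finitely generated group. A \emph{$G$-tree} is a simplicial tree on which $G$ acts without inversions and with finite quotient. It is \emph{minimal} if it has no proper invariant subtree. A subgroup is \emph{elliptic} if it fixes a vertex. A subgroup that contains an elliptic subgroup of finite index is itself elliptic.

Suppose that the end points $u,v$ of an edge $e$ lie in different orbits and that the stabilizers satisfy $G_{e}=G_{v}$. Collapsing each edge in the orbit of $e$ is then called an \emph{elementary collapse}. The collapse of an orbit of edges is elementary if and only if it preserves the set of elliptic subgroups \cite[\S 3]{GL}. Every $G$-tree can be made minimal by elementary collapses.

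\begin{theorem}[{Forester \cite{Fo}; see also \cite[Theorem 3.8]{GL}}]\label{forester}
Two minimal $G$-trees with the same elliptic subgroups are connected, through minimal $G$-trees, by finitely many elementary collapses and their inverses.
\end{theorem}

\subsection{Topological $4$-manifolds}

By Freedman's theorem \cite[Theorem 10.1]{FQ}, closed simply connected oriented topological $4$-manifolds are determined by the intersection form and the Kirby--Siebenmann invariant $\ks\in\Z/2$, which is additive. Let $|E_{8}|$ and $*\CP$ be the manifolds with $\ks=1$ and with the positive definite forms $E_{8}$ and $\langle1\rangle$.

We need two results for manifolds with boundary. The first is a special case of \cite[Theorem 10.3(1)]{FQ}, and the second is due to Boyer \cite[Theorem 0.7 and Proposition 0.8]{B}.

\begin{theorem}\label{top}
Let $V$ and $V'$ be compact simply connected oriented topological $4$-manifolds.
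\begin{enumerate}[$(i)$]
\item Suppose that $x\in H_{2}(V)$ has square $1$ and that the form on $x^{\perp}$ is odd. Then there is a decomposition $V\approx\CP\cs V_{0}$ with $H_{2}(V_{0})=x^{\perp}$.
\item Suppose that $V$ and $V'$ have the same boundary $Y$, a rational homology sphere, and that $\ks V=\ks V'$. Suppose that some isometry $H_{2}(V)\to H_{2}(V')$ induces the identity on $H_{1}(Y)$, regarded as the cokernel of either intersection form. Then the identity of $Y$ extends to a homeomorphism $V\to V'$.
\end{enumerate}
\end{theorem}

\section{Thickenings of $3$-manifolds}\label{thick}

Let $K$ be a finite connected CW complex of dimension at most $2$. A \emph{thickening} of $K$ is a smooth $5$-manifold $E$ built as follows. Thicken the $1$-skeleton of $K$ to a union $E_{1}$ of $0$-handles and $1$-handles. Then, for each $2$-cell, attach a $2$-handle along a circle that is freely homotopic to its attaching loop. We identify $H^{*}(E)$ with $H^{*}(K)$ and put
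$$
w(E)=(w_{1}(E),w_{2}(E))\in H^{1}(K)\oplus H^{2}(K).
$$
The dual handles have index at least $3$, so the pair $(E,\partial E)$ is $2$-connected.

The next two lemmas are standard handle theory (compare \cite{AC,KS}). We include proofs because we have to keep track of $w$.

\begin{lemma}\label{unique}
For every $w\in H^{1}(K)\oplus H^{2}(K)$ there is a thickening $\Th(K,w)$ with Stiefel--Whitney classes $w$, and it is unique up to diffeomorphism.
\end{lemma}

\begin{proof}
The handlebody $E_{1}$ is determined by $w_{1}$. We have $\pi_{1}\partial E_{1}=\pi_{1}E_{1}$, and homotopic systems of circles in a $4$-manifold are isotopic. Hence only the framings of the attaching circles remain to be chosen.

Fix an isomorphism $TE_{1}\cong\lambda\oplus\R^{4}$ with a line bundle $\lambda$. It trivializes $TE_{1}$ along every orientation preserving loop, up to a constant matrix. A framed circle in $\partial E_{1}$ therefore has an isotopy invariant in $\pi_{1}SO(5)=\Z/2$. Since $\pi_{1}SO(3)\cong\pi_{1}SO(5)$, the two values of this invariant correspond to the two ways of attaching a handle. These invariants form a cochain in $C^{2}(K)$ that represents $w_{2}(E)$, and they can be prescribed freely. This proves existence.

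Given $c\in C^{1}(K)$, twist every $1$-handle on which $c$ is non-zero by the non-trivial loop in $SO(4)$. This diffeomorphism of $E_{1}$ preserves the homotopy classes of the circles and changes the cochain by $\delta c$. This proves uniqueness.
\end{proof}

In particular, every boundary connected sum of $\Th(K,w)$ and $\Th(K',w')$ is diffeomorphic to $\Th(K\vee K',w+w')$, regardless of orientations.

\begin{definition}
A homotopy equivalence $h\colon K\to K'$ is \emph{realizable} if $\Th(K,h^{*}w')\cong\Th(K',w')$ for every $w'$.
\end{definition}

Realizability is preserved by homotopy, composition and inversion.

\begin{lemma}\label{moves}
The homotopy equivalences given by the following moves are realizable:
\begin{enumerate}[$(a)$]
\item replacing the $1$-skeleton by a homotopy equivalent graph, and composing the attaching loops with the equivalence;
\item changing the attaching loop of a $2$-cell by a homotopy in the complement of that cell;
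\item collapsing a $2$-cell through a free edge.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case a thickening of the first complex is also a thickening of the second, compatibly with the equivalence. For $(a)$ this holds because a homotopy equivalence of graphs is composed of edge collapses, their inverses, and Nielsen moves. These are realized by cancelling, creating and sliding handles of $E_{1}$.

For $(b)$, let $E_{0}$ be the union of the other handles. As $(E_{0},\partial E_{0})$ is $2$-connected, the given homotopy can be pushed into $\partial E_{0}$ relative to its ends. There it becomes an isotopy by general position.

For $(c)$, cancel the $2$-handle against the $1$-handle.
\end{proof}

Let $W$ be a compact connected orientable $3$-manifold with $\partial W\neq\emptyset$. By a \emph{spine} of $W$ we mean the $2$-complex of a handle decomposition without $3$-handles. If $\xi$ has rank $2$, then $D(\xi)$ is a thickening of every spine of $W$. Its classes are $(w_{1}(\xi),w_{2}(\xi))$, because $W$ is parallelizable. Every pair $w$ occurs in this way, since twisted Euler classes surject onto $H^{2}$ of a $2$-complex. Consequently the thickening of a spine with classes $w$ does not depend on the spine. We denote it by $\Th(W,w)$.

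We call a $2$-complex a \emph{cylinder complex} if it is connected and is obtained from a disjoint union of finite connected aspherical complexes, the \emph{vertex spaces}, by attaching finitely many cylinders $S^{1}\times[0,1]$ along essential loops at both ends. We require that vertex spaces with cyclic fundamental group are circles with one vertex. Each cylinder contributes one edge and one $2$-cell. A cylinder complex is aspherical, and its fundamental group acts on its Bass--Serre tree with infinite cyclic edge stabilizers.

\begin{proposition}\label{cylinder}
Let $K$ and $K'$ be cylinder complexes with the same fundamental group $G$, which is freely indecomposable and not cyclic. Suppose that
\begin{enumerate}[$(1)$]
\item their Bass--Serre trees have the same elliptic subgroups, and
\item they have the same vertex spaces with non-cyclic fundamental group, and the homomorphisms from these groups to $G$ agree up to conjugation.
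\end{enumerate}
Then the homotopy equivalence $K\to K'$ that induces the identity of $G$ is realizable.
\end{proposition}

\begin{proof}
Let $\mathcal{D}$ be the class of $G$-trees that have the elliptic subgroups in $(1)$ and infinite cyclic edge stabilizers. In such a tree a non-cyclic subgroup fixes at most one point. So the non-cyclic vertex stabilizers are precisely the maximal non-cyclic elliptic subgroups, and they are the same for all trees in $\mathcal{D}$. Hence every $T\in\mathcal{D}$ is the Bass--Serre tree of a cylinder complex whose non-cyclic vertex spaces are those in $(2)$, with the same homomorphisms to $G$. We call such a complex a \emph{model} of $T$. Two models are \emph{related} if the equivalence between them that induces the identity of $G$ is realizable.

Changing an attaching loop of a cylinder by a homotopy in the complement of the open cylinder is a realizable move. Indeed, move $(a)$ takes the end of its edge along the track of the base point, and move $(b)$ then adjusts its $2$-cell.

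\emph{Step 1. Two models of the same tree are related.} For a vertex $v$ of the tree, let $\widetilde{K}_{v}$ be the corresponding vertex space in the universal cover. The spaces $\widetilde{K}_{v}$ of the two models are $G_{v}$-equivariantly isomorphic. If $G_{v}$ is cyclic, both are lines. Otherwise this follows from $(2)$, because $G_{v}$ determines $v$. So we may identify the unions of the vertex spaces $G$-equivariantly.

For an edge $e$ at $v$, the two strips over $e$ are attached along $G_{e}$-equivariant maps $\R\to\widetilde{K}_{v}$. These maps are equivariantly homotopic, since $\widetilde{K}_{v}$ is contractible. Reattaching the cylinders along these homotopies turns one model into the other. The resulting equivalence has an equivariant lift, so it induces the identity of $G$.

\emph{Step 2. Models of two trees in $\mathcal{D}$ that differ by an elementary collapse are related.} Let $e=uv$ be the collapsed edge, with $G_{e}=G_{v}$. The vertex space $K_{v}$ is a circle, and by Step 1 we may assume that the cylinder of $e$ is attached to it by the identity. Slide all other cylinder ends on $K_{v}$ across this cylinder into $K_{u}$. Then $K_{v}$ is a free end of the cylinder, and moves $(c)$ and $(a)$ collapse the cylinder into $K_{u}$. The result is a model of the collapsed tree.

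\emph{Step 3. Any two trees $T,T'\in\mathcal{D}$ are connected within $\mathcal{D}$ by elementary collapses and their inverses.} We may assume that they are minimal. Let $T=T_{0},\dots,T_{k}=T'$ be a sequence as in Theorem \ref{forester}. Obtain $\overline{T}_{i}$ from $T_{i}$ by collapsing all edges with non-cyclic stabilizer.

There is an equivariant map $T_{i}\to T$, because the vertex stabilizers of $T_{i}$ are elliptic in $T$. If an edge has non-cyclic stabilizer, then both its end points go to the unique point of $T$ fixed by that stabilizer. We therefore get an equivariant map $\overline{T}_{i}\to T$, and $\overline{T}_{i}$ has the same elliptic subgroups as $T$.

The edge stabilizers of $\overline{T}_{i}$ are cyclic. They are infinite, because $\overline{T}_{i}$ is minimal and $G$ is torsion-free and does not split over the trivial group. Thus $\overline{T}_{i}\in\mathcal{D}$. Consecutive trees $\overline{T}_{i}$ and $\overline{T}_{i+1}$ are equal or differ by the collapse of one orbit of edges. This collapse preserves the elliptic subgroups, so it is elementary.

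The three steps show that $K$ and $K'$ are related.
\end{proof}

In the next statement we use \eqref{lowdegree} to regard $w'$ as a pair of classes in group cohomology.

\begin{proposition}\label{elementary}
Let $W$ and $W'$ be elementary, and let $\alpha\colon\pi_{1}W\to\pi_{1}W'$ be an isomorphism. Then $\Th(W,\alpha^{*}w')\cong\Th(W',w')$ for every $w'$.
\end{proposition}

\begin{proof}
Put $G=\pi_{1}W$. The manifold $W$ is of the form $N^{\circ}$ if and only if $H_{3}(G)\neq0$, so $W$ and $W'$ are of the same kind.

\emph{Case 1. $W=N^{\circ}$.} If $G$ is infinite, the claim follows from Theorem \ref{closedrigid}$(i)$.

If $G$ is cyclic of order $p$, then the complex of the presentation $\langle x\mid x^{p}\rangle$ is a spine of both $W$ and $W'$. The groups $H^{1}$ and $H^{2}$ have dimension at most one, so $\alpha^{*}w'$ and $w'$ agree on this complex.

Let $G$ be finite and not cyclic. By Theorem \ref{closedrigid}$(ii)$ we may assume that $W=W'$. It suffices to find a diffeomorphism of $N$ that acts on $H^{1}\oplus H^{2}$ as $\alpha$ does. If $\dim H^{1}\leq1$, then $\dim H^{2}\leq1$ by Poincar\'e duality, and the identity will do.

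Otherwise $G=Q_{8m}\times C$ with $C$ cyclic of coprime order. We may take $N=S^{3}/G$, where $Q_{8m}$ is generated by the quaternions $x=e^{\pi i/2m}$ and $y=j$ and acts from the left, and $C$ acts from the right. The cup product $H^{1}(G)\times H^{2}(G)\to H^{3}(G)=\Z/2$ is non-degenerate, so the action of an automorphism on $H^{1}$ determines its action on $H^{2}$. Left multiplication by an element that normalizes $Q_{8m}$ descends to a diffeomorphism of $N$. The element $e^{\pi i/4m}$ induces $x\mapsto x$, $y\mapsto xy$, which acts non-trivially on $H^{1}=(\Z/2)^{2}$. For $m>1$ the subgroup $\langle x\rangle$ is characteristic, so this is the only possible non-trivial action. For $m=1$ the element $(1+i+j+k)/2$ supplies in addition an automorphism of order $3$, and all of $GL_{2}(\Z/2)$ is realized.

\emph{Case 2. $W$ is irreducible with incompressible boundary.} If $G$ is the fundamental group of a closed surface, then $W$ and $W'$ are the orientable interval bundles over that surface \cite[Theorem 10.6]{H}. In this case $\alpha$ is induced by a diffeomorphism of the surface, and hence by one of the bundles. Assume from now on that $G$ is not a closed surface group.

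Let $f\colon W\to W'$ induce $\alpha$ and be as in Theorem \ref{johannson}. If $V$ is a component of $\Sigma$ and $V'$ is the corresponding component of $\Sigma'$, then $f\colon V\to V'$ is a homotopy equivalence and a homeomorphism on the frontiers. Comparing $H_{3}$ relative to the frontiers, we see that $V$ misses $\partial W$ if and only if $V'$ misses $\partial W'$. In that case $f|_{V}$ is homotopic relative to $\partial V$ to a homeomorphism, by Waldhausen's theorem \cite[Theorem 6.1]{W}. Let $U$ be the union of $\overline{W\setminus\Sigma}$ and the components of $\Sigma$ that miss $\partial W$, and define $U'$ likewise. We may thus assume that $f$ maps $U$ homeomorphically onto $U'$.

We now cut $W$ along incompressible annuli. First take all annuli in the frontier of $\Sigma$. Next let $V$ be a Seifert component that meets $\partial W$. In its base orbifold choose disjoint arcs, with end points in the image of $V\cap\partial W$, that cut the base into discs with at most one cone point and one collar for each frontier circle. Cut also along the vertical annuli over these arcs. The resulting pieces of $W$ are of three types:
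\begin{itemize}
\item components of $U$, with collars added along some boundary tori;
\item interval bundles over surfaces with boundary, which are handlebodies;
\item fibred solid tori in the Seifert components.
\end{itemize}
Choose spines of the pieces, using circles for solid tori and graphs for interval bundles. Regluing an annulus amounts to attaching a $1$-handle and a $2$-handle. Hence $W$ has a spine $K$ that is a cylinder complex with these vertex spaces. Construct $K'$ in the same way, using the homeomorphism $U\to U'$ to transfer the spines of the pieces of the first type.

We check condition $(2)$ of Proposition \ref{cylinder}. It holds by construction for the pieces of the first type. A Seifert manifold cannot have a non-cyclic free fundamental group, so $f$ matches the interval bundles with non-cyclic fundamental group. By move $(a)$ we may identify their graphs using $f$.

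For condition $(1)$ it remains to show that $\alpha$ takes each cyclic vertex group of $K$ to an elliptic subgroup; the same argument then applies to $\alpha^{-1}$. If $U\neq\emptyset$, then every component of $\Sigma$ has non-empty frontier. So every cyclic vertex group has a subgroup of finite index that is conjugate into the fundamental group of a component of $U$. (For a fibred solid torus, take the subgroup generated by a regular fibre.) The image of this subgroup is elliptic, and hence so is the image of the vertex group.

If $U=\emptyset$, then $W$ and $W'$ are Seifert manifolds. Let $t$ and $t'$ be their regular fibres. The group $\pi_{1}W'/\langle t'\rangle$ is a free product of cyclic groups. It is not $\Z$ or $\Z/2*\Z/2$, because $G$ is not the group of the torus or the Klein bottle. Hence it has no infinite cyclic normal subgroup. Since $\langle\alpha(t)\rangle$ is normal, a non-trivial power of $\alpha(t)$ lies in the elliptic subgroup $\langle t'\rangle$. This proves $(1)$ in this case too.

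Proposition \ref{cylinder} now gives the claim.
\end{proof}

The \emph{type} of a connected manifold $X$ is the triple $(\pi,w_{1},w_{2})$, defined as follows. We have $\pi=\pi_{1}X$ and $w_{1}=w_{1}(X)\in H^{1}(\pi)$. If $w_{2}(X)$ is non-zero on $\pi_{2}X$, then $w_{2}=\infty$. Otherwise $w_{2}$ is the unique class in $H^{2}(\pi)$ that pulls back to $w_{2}(X)$.

\begin{proposition}\label{classification}
Let $W$ and $W'$ be compact connected orientable $3$-manifolds with non-empty boundary. Then $E=\Th(W,w)$ and $E'=\Th(W',w')$ are diffeomorphic if and only if they have isomorphic types and the same Euler characteristic.
\end{proposition}

\begin{proof}
Only sufficiency needs proof. By Lemma \ref{pieces} and move $(a)$, the manifold $E$ is a thickening of
$$
K=K_{1}\vee\dots\vee K_{l}\vee\bigvee_{r}S^{1}\vee\bigvee_{s}S^{2},
$$
where $K_{i}$ is a spine of an elementary manifold $W_{i}$ with group $G_{i}$. Decompose $E'$ in the same way, and let $\alpha$ be an isomorphism of types.

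By the uniqueness of Grushko decompositions, $l=l'$ and $r=r'$. After reindexing, $\alpha$ induces isomorphisms $\alpha_{i}\colon G_{i}\to G_{i}'$ up to conjugation. Proposition \ref{elementary} shows that $\chi(W_{i})=\chi(W_{i}')$, and therefore $s=s'$. We now modify $w$ and $w'$, without changing $E$ and $E'$, until they agree summand by summand.

The classes $w_{1}$ already agree under each $\alpha_{i}$. If $w_{1}$ is non-zero on some $G_{i}$, we slide the circles over an orientation reversing loop in $K_{i}$ until $w_{1}$ vanishes on all circles. Otherwise, Nielsen moves among the circles make $w_{1}$ non-zero on the first circle only, or on none if $E$ is orientable. These are moves of type $(a)$, and they do not affect $w_{2}$. We do the same for $E'$.

By \eqref{lowdegree}, the type has $w_{2}=\infty$ if and only if $w_{2}(E)$ is non-zero on one of the $s$ spheres. If $w_{2}\neq\infty$, then the classes $w_{2}$ vanish on all spheres and agree under each $\alpha_{i}$.

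If $w_{2}=\infty$, say that $w_{2}(E)$ is non-zero on the first sphere. For any other $2$-cell, apply move $(b)$ to a self-homotopy of its attaching loop that sweeps once over this sphere. This changes a cocycle for $w_{2}$ on that cell and on no other. Hence we can make $w_{2}$ vanish on all summands but the first sphere, and likewise for $E'$.

Now $E$ and $E'$ are boundary connected sums of the thickenings of the wedge summands. Corresponding terms are diffeomorphic by Proposition \ref{elementary} and Lemma \ref{unique}. Hence $E\cong E'$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Closed manifolds}

By Proposition \ref{stein}$(i)$ we have $M\cong\partial E$ and $M'\cong\partial E'$ with $E=\Th(W,w)$ and $E'=\Th(W',w')$. The pair $(E,M)$ is $2$-connected, and the Stiefel--Whitney classes of $E$ restrict to those of $M$. Hence $E$ and $M$ have the same type. Moreover, $\chi(M)=2\chi(E)$.

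By Wu's formula the type of a closed manifold is a homotopy invariant. So Proposition \ref{classification} gives $E\cong E'$, and thus $M\cong M'$. This proves part $(i)$.

\subsection{Open manifolds}

Let $O(e)$ be the total space of the oriented plane bundle over $S^{2}$ whose zero section has self-intersection $e$. Thus $O(1)$ and $O(-1)$ are $\CP$ and $\CPb$ with a point removed. For a connected oriented $4$-manifold $A$, let $A^{\infty}$ be obtained from $\R^{4}$ by forming the connected sum with a copy of $A$ in a small ball around each point $(i,0,0,0)$, $i=1,2,\dots$. Put
$$
Z=(S^{2}\times S^{2})^{\infty},\qquad R=O(3)^{\infty},
$$
and define
\begin{equation}\label{examples}
M_{1}=8\,O(1)\cs Z\cs R,\qquad M_{2}=4\,O(1)\cs4\,O(-1)\cs Z\cs R.
\end{equation}
All sums are interior connected sums, and those with $Z$ and $R$ are formed near the origin of $\R^{4}$. Both manifolds are simply connected. Part $(ii)$ follows from the next three lemmas.

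\begin{lemma}
The manifolds $M_{1}$ and $M_{2}$ admit proper special generic maps into $\R^{3}$.
\end{lemma}

\begin{proof}
We apply Proposition \ref{stein}$(ii)$ with oriented bundles. The manifold $\partial D(\xi)$ is $\R^{4}$ if $W$ is a half-space. It is $S^{2}\times S^{2}$ if $W=\{i\leq|x|\leq i+1\}\subset\R^{3}$ and $\xi$ is trivial. It is $O(e)$ if $W=\{|x|\geq i\}$ and $\xi$ has Euler number $\pm e$, with the appropriate sign.

Joining two immersed manifolds $W$ by a $1$-handle replaces the manifolds $\partial D(\xi)$ by their connected sum. The immersion extends over the handle: thicken an immersed arc that leaves both boundaries in the outward direction. (This is Saeki's connected sum construction \cite[Lemma 5.4]{S1}.)

For $Z$ and $R$, join the $i$-th of the above pieces to a half-space by a handle whose image lies outside the ball of radius $i-1$. A compact subset of $\R^{3}$ then meets the images of only finitely many pieces and handles, so the immersion is proper. Finitely many further sums give $M_{1}$ and $M_{2}$.
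\end{proof}

\begin{lemma}
The manifolds $M_{1}$ and $M_{2}$ are homeomorphic.
\end{lemma}

\begin{proof}
Clearly $A\cs A^{\infty}\approx A^{\infty}$. If $kA\approx B\cs C$ for some $k\geq1$, then regrouping the summands gives
\begin{equation}\label{swindle}
A^{\infty}\approx(B\cs C)^{\infty}\approx B\cs(C\cs B)^{\infty}\approx B\cs A^{\infty}.
\end{equation}
By Freedman's theorem, $8(S^{2}\times S^{2})\approx|E_{8}|\cs\overline{|E_{8}|}$. Hence
\begin{equation}\label{absorbZ}
Z\approx|E_{8}|\cs Z.
\end{equation}

Let $D$ be the closed disc bundle with interior $O(3)$. Apply Theorem \ref{top}$(i)$ to a generator of $H_{2}(*\CP)$ in $D\cs{*\CP}$. Its orthogonal complement is the odd form $\langle3\rangle$, so
$$
D\cs{*\CP}\approx D^{*}\cs\CP
$$
for a compact simply connected manifold $D^{*}$. We have $\partial D^{*}=\partial D$ and $\ks D^{*}=1$. The decomposition identifies $H_{2}(D^{*})$ with $H_{2}(D)$, and this identification induces the identity on $H_{1}(\partial D)$.

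By Theorem \ref{top}$(ii)$ there is a homeomorphism $D\bs D\to D^{*}\bs D^{*}$ that is the identity on $\partial D\cs\partial D$. Attaching a $3$-handle along the separating $2$-sphere turns the boundary sums into interior sums. With $O^{*}=\Int D^{*}$ we obtain $O(3)\cs O(3)\approx O^{*}\cs O^{*}$, and \eqref{swindle} gives $R\approx O^{*}\cs R$. Therefore
\begin{equation}\label{absorbR}
{*\CP}\cs R\approx{*\CP}\cs O(3)\cs R\approx\CP\cs O^{*}\cs R\approx\CP\cs R.
\end{equation}

Finally, Freedman's theorem gives
$$
8\,\CP\cs4(S^{2}\times S^{2})\approx3\,\CP\cs4\,\CPb\cs{*\CP}\cs|E_{8}|,
$$
since both sides have $\ks=0$ and an odd form of rank $16$ and signature $8$. Using \eqref{absorbZ} and \eqref{absorbR} we conclude that
\begin{align*}
8\,\CP\cs Z\cs R&\approx8\,\CP\cs4(S^{2}\times S^{2})\cs Z\cs R\\
&\approx3\,\CP\cs4\,\CPb\cs(|E_{8}|\cs Z)\cs({*\CP}\cs R)\\
&\approx4\,\CP\cs4\,\CPb\cs Z\cs R.
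\end{align*}
Removing eight points from both sides gives $M_{1}\approx M_{2}$.
\end{proof}

\begin{lemma}
The manifolds $M_{1}$ and $M_{2}$ are not diffeomorphic.
\end{lemma}

\begin{proof}
For $k\geq0$, let $Z_{k}\subset Z$ and $R_{k}\subset R$ be the closed parts outside the sphere of radius $k+\frac12$ in $\R^{4}$, including the summands attached there. We regard them as subsets of both $M_{1}$ and $M_{2}$.

Each summand $O(e)$ gives an isolated end of $M_{1}$ or $M_{2}$ with a product neighbourhood. There are two further ends $\varepsilon_{Z}$ and $\varepsilon_{R}$, with neighbourhood bases $(Z_{k})$ and $(R_{k})$. The end $\varepsilon_{R}$ is the only one that is not isolated. The end $\varepsilon_{Z}$ is the only isolated one for which every neighbourhood has a non-zero intersection form. Suppose that $h\colon M_{1}\to M_{2}$ is a diffeomorphism. Then $h$ preserves $\varepsilon_{R}$ and $\varepsilon_{Z}$.

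Let $x_{i}$ be the class of the zero section in the $i$-th copy of $O(3)$. Then $H_{2}(R_{0})$ is the lattice $L=\bigoplus_{i\geq1}\Z x_{i}$ with $x_{i}\cdot x_{j}=3\delta_{ij}$. For large $k$ we have $h(R_{k})\subset R_{0}$, so $h_{*}x_{i}\in L$ for all large $i$. As $L$ is positive definite, $h$ preserves orientation. The only vectors of square $3$ in $L$ are the $\pm x_{j}$. Applying the same argument to $h^{-1}$, we find cofinite sets $I,J\subset\{1,2,\dots\}$ with
\begin{equation}\label{cofinite}
h_{*}\{\pm x_{i};\ i\in I\}=\{\pm x_{j};\ j\in J\}.
\end{equation}

Next choose $k$ with $h(Z_{k})\subset\Int Z_{0}$, and put $Q=Z_{0}\setminus\Int h(Z_{k})$. Since $Z_{0}$ has only one end, $Q$ is compact. It is a smooth spin manifold bounded by two $3$-spheres, and it is simply connected by van Kampen's theorem. Capping it off with two balls, we see that its intersection form is unimodular, and Rokhlin's theorem gives
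\begin{equation}\label{rokhlin}
\sigma(Q)\equiv0\pmod{16}.
\end{equation}

The map $h$ restricts to a diffeomorphism $M_{1}\setminus\Int Z_{k}\to(M_{2}\setminus\Int Z_{0})\cup Q$. On second homology this is an isometry $A_{1}\oplus L\to A_{2}\oplus L$, where $A_{1}$ and $A_{2}$ are unimodular lattices of finite rank with signatures $8$ and $\sigma(Q)$. Passing to the orthogonal complements of the two sets in \eqref{cofinite}, we obtain an isometry
$$
A_{1}\oplus\langle3\rangle^{a}\cong A_{2}\oplus\langle3\rangle^{b},
$$
where $a$ and $b$ are the numbers of indices outside $I$ and $J$. The determinants show that $a=b$. The signatures then show that $\sigma(Q)=8$, which contradicts \eqref{rokhlin}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Applications}\label{appl}

Part $(i)$ of Theorem \ref{main} shows that special generic maps detect every exotic smooth structure on a closed manifold that admits such a map.

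\begin{corollary}
Let $\xi$ be a vector bundle of rank $2$ over a compact connected orientable $3$-manifold $W$ with non-empty boundary. A closed smooth $4$-manifold homotopy equivalent to $\partial D(\xi)$ admits a special generic map into $\R^{3}$ if and only if it is diffeomorphic to $\partial D(\xi)$.
\end{corollary}

\begin{proof}
The manifold $W$ is parallelizable and has non-empty boundary, so it immerses in $\R^{3}$. Now apply Proposition \ref{stein}$(ii)$ and Theorem \ref{main}$(i)$.
\end{proof}

Connected sum with $S^{2}\times S^{2}$ preserves the type and raises the Euler characteristic by $2$. The proof of Theorem \ref{main}$(i)$ therefore also gives a cancellation theorem.

\begin{corollary}
Let $M$ and $M'$ be closed connected $4$-manifolds that admit special generic maps into $\R^{3}$. If $M\cs k(S^{2}\times S^{2})$ and $M'\cs k(S^{2}\times S^{2})$ are homotopy equivalent for some $k$, then $M\cong M'$.
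\end{corollary}

The case $w=w'=0$ of Proposition \ref{classification} reads as follows.

\begin{corollary}
Let $W$ and $W'$ be compact connected orientable $3$-manifolds with non-empty boundary. Then $W\times D^{2}\cong W'\times D^{2}$ if and only if $\pi_{1}W\cong\pi_{1}W'$ and $\chi(W)=\chi(W')$.
\end{corollary}

\begin{remark}
The manifolds \eqref{examples} have infinitely many ends and infinitely generated second homology, so they lie outside the scope of the classification in \cite{S3}. We do not know whether the uniqueness asserted in Conjecture \ref{conj} holds for the interiors of all compact $4$-manifolds with boundary.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} J.J. Andrews, M.L. Curtis, \textit{Free groups and handlebodies},
Proc. Amer. Math. Soc. \textbf{16} (1965) 192--195.

\bibitem{AFW} M. Aschenbrenner, S. Friedl, H. Wilton, \textit{$3$-manifold groups},
EMS Series of Lectures in Mathematics, European Math. Soc., Z\"urich, 2015.

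\bibitem{B} S. Boyer, \textit{Simply-connected $4$-manifolds with a given boundary},
Trans. Amer. Math. Soc. \textbf{298} (1986) 331--357.

\bibitem{BdR} O. Burlet, G. de Rham, \textit{Sur certaines applications g\'en\'eriques d'une vari\'et\'e close \`a trois dimensions dans le plan},
Enseign. Math. \textbf{20} (1974) 275--292.

\bibitem{CM} R.D. Canary, D. McCullough, \textit{Homotopy equivalences of $3$-manifolds and deformation theory of Kleinian groups},
Mem. Amer. Math. Soc. \textbf{172} (2004), no. 812.

\bibitem{Fo} M. Forester, \textit{Deformation and rigidity of simplicial group actions on trees},
Geom. Topol. \textbf{6} (2002) 219--267.

\bibitem{Fr} M.H. Freedman, \textit{A fake $S^{3}\times\R$},
Ann. of Math. \textbf{110} (1979) 177--201.

\bibitem{FQ} M.H. Freedman, F. Quinn, \textit{Topology of $4$-manifolds},
Princeton Math. Series 39, Princeton Univ. Press, Princeton, NJ, 1990.

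\bibitem{GL} V. Guirardel, G. Levitt, \textit{Deformation spaces of trees},
Groups Geom. Dyn. \textbf{1} (2007) 135--181.

\bibitem{H} J. Hempel, \textit{$3$-manifolds},
Ann. of Math. Studies 86, Princeton Univ. Press, Princeton, NJ, 1976.

\bibitem{J} K. Johannson, \textit{Homotopy equivalences of $3$-manifolds with boundaries},
Lecture Notes in Math. 761, Springer, Berlin, 1979.

\bibitem{KS} M. Kreck, J.A. Schafer, \textit{Classification and stable classification of manifolds: some examples},
Comment. Math. Helv. \textbf{59} (1984) 12--38.

\bibitem{P} P.S. Pao, \textit{The topological structure of $4$-manifolds with effective torus actions. I},
Trans. Amer. Math. Soc. \textbf{227} (1977) 279--317.

\bibitem{S1} O. Saeki, \textit{Topology of special generic maps of manifolds into Euclidean spaces},
Topology Appl. \textbf{49} (1993) 265--293.

\bibitem{S2} O. Saeki, \textit{Topology of special generic maps into $\R^{3}$},
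Mat. Contemp. \textbf{5} (1993) 161--186.

\bibitem{S3} O. Saeki, \textit{Special generic maps on open $4$-manifolds},
J. Singul. \textbf{1} (2010) 1--12; see also RIMS K\^oky\^uroku \textbf{1707} (2010) 29--36.

\bibitem{S4} O. Saeki, \textit{Topology of manifolds and global theory of singularities},
RIMS K\^oky\^uroku Bessatsu \textbf{B55} (2016) 185--203.

\bibitem{SS} O. Saeki, K. Sakuma, \textit{On special generic maps into $\R^{3}$},
Pacific J. Math. \textbf{184} (1998) 175--193.

\bibitem{Su} A.I. Suciu, \textit{The oriented homotopy type of spun $3$-manifolds},
Pacific J. Math. \textbf{131} (1988) 393--399.

\bibitem{W} F. Waldhausen, \textit{On irreducible $3$-manifolds which are sufficiently large},
Ann. of Math. \textbf{87} (1968) 56--88.

\end{thebibliography}

\end{document}
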